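\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Mass quantization in indirect chemotaxis]{Finite blowup set and mass quantization in a four-dimensional fully parabolic chemotaxis model with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
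We consider the Neumann problem for $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $v_t=\Delta v-v+w$, $w_t=\Delta w-w+u$ in an arbitrary smooth bounded domain of $\R^4$, where the mass is critical.

We prove that every solution which blows up in finite time has finitely many blowup points. The density converges to an integrable function plus Dirac masses, whose weights are multiples of $64\pi^2$ in the interior and of $32\pi^2$ on the boundary. Along a sequence of times, the singular part is a finite sum of rescaled copies of one explicit profile. Nothing is assumed about symmetry, energy or blowup rate. We also show that global solutions are bounded unless their mass is a multiple of $32\pi^2$.

The main step is a lower bound for the flow of cells into an aggregate. It implies that the energy diverges at most logarithmically.
\end{abstract}

\maketitle

\section{Introduction}

We study the singularities of the chemotaxis system
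\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & t>0,\ x\in\Omega,\\
v_t=\Delta v-v+w, & t>0,\ x\in\Omega,\\
w_t=\Delta w-w+u, & t>0,\ x\in\Omega,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & t>0,\ x\in\partial\Omega,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0), & x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$. The cells $u$ are attracted by a signal $v$, which they produce only through an intermediate $w$. The data satisfy
\begin{equation}\label{data}
0\le u_0\in C^\vartheta(\overline\Omega)\ \ (0<\vartheta<1),\qquad 0\le v_0,w_0\in W^{1,\infty}(\Omega),\qquad m:=\int_\Omega u_0>0 .
\end{equation}
The mass $m$ is conserved, and Fujie and Senba \cite{FS1} found the nonincreasing energy
\[
\F=\int_\Omega u\ln u-\int_\Omega uv+\frac12\int_\Omega v_t^2+\frac12\int_\Omega|-\Delta v+v|^2 .
\]

The mass is critical in dimension $n=4$. Earlier work has concentrated on whether unbounded solutions exist.
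\begin{itemize}
\item Solutions are bounded if $n\le3$, and so are radial solutions with $m<64\pi^2$ if $n=4$ \cite{FS1}; see \cite{HL} for the problem in $\R^4$. With mixed boundary conditions, there are unbounded solutions with $m\in(64\pi^2,\infty)\setminus64\pi^2\N$ \cite{FS2}.
\item Mao and Li \cite{ML} treated the quasilinear version with diffusivity $(1+u)^{-\alpha}$ and sensitivity $u(1+u)^{\beta-1}$. They proved global existence for $\beta<2/n$, $n\ge2$, and found unbounded radial solutions for $\alpha+\beta>4/n$, $n\ge4$. For $n=4$, system \eqref{sys} lies on the critical line $\alpha+\beta=4/n$.
\item Mao, Liu and Li obtained radial finite-time blowup in \eqref{sys} for $n\ge5$ \cite{MLL1}, and then in the critical dimension by logarithmic energy--dissipation estimates for radial functions \cite{MLL3}. Radial collapse in a simplified variant is studied in \cite{MLL2}.
\end{itemize}

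These results leave open what a general singularity looks like. The expected answer comes from the planar Keller--Segel system. For its parabolic--elliptic version, finite-time blowup produces finitely many Dirac masses \cite{SS}, and interior ones are multiples of $8\pi$ \cite{Su,CLW}. The proofs rest on a symmetrized weak formulation, which is lost when the signal has memory. For the fully parabolic version, Herrero and Vel\'azquez \cite{HV} constructed a radial collapse. Nagai, Senba and Suzuki \cite{NSS} proved that collapse occurs at isolated blowup points, and that blowup points are isolated if the energy is bounded below. For recent work in the plane see \cite{HW} and \cite{CS}; the latter states quantization at a finite blowup time, including boundary points, as an expectation.

We prove finiteness and quantization for all solutions of \eqref{sys} in dimension four. Let $T$ be the maximal existence time. The blowup set $\Sigma$ consists of the points of $\overline\Omega$ having no neighborhood on which $u$ stays bounded as $t\nearrow T$. Put $\N=\{1,2,\dots\}$ and
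\[
U_{\lambda,b}(x):=\frac{384\lambda^4}{(\lambda^2+|x-b|^2)^4},\qquad\text{so that}\quad\int_{\R^4}U_{\lambda,b}=64\pi^2 .
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^4$ be a smooth bounded domain, assume \eqref{data}, and suppose that $T<\infty$.
\begin{enumerate}
\item[(i)] The set $\Sigma$ is finite and nonempty. There is $u_T\in L^1(\Omega)$, positive almost everywhere, such that as $t\nearrow T$ we have $u(\cdot,t)\to u_T$ locally uniformly in $\overline\Omega\setminus\Sigma$, and
\[
u(\cdot,t)\rightharpoonup u_T+\sum_{a\in\Sigma}m(a)\delta_a\quad\text{as measures on }\overline\Omega .
\]
\item[(ii)] $m(a)\in64\pi^2\N$ for $a\in\Sigma\cap\Omega$, and $m(a)\in32\pi^2\N$ for $a\in\Sigma\cap\partial\Omega$.
\item[(iii)] There are $t_k\nearrow T$, $\ell\in\N$, points $b_k^i\in\overline\Omega$ and scales $\lambda_k^i=o(\sqrt{T-t_k})$ such that
\[
\Big\|u(\cdot,t_k)-u_T-\sum_{i=1}^\ell U_{\lambda_k^i,b_k^i}\Big\|_{L^1(\Omega)}\to0 .
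\]
\item[(iv)] There is $C>0$ such that $\F(t)\ge-C(1+|\ln(T-t)|)$ for $t\in(0,T)$.
\end{enumerate}
\end{theorem}

The same estimates confine infinite-time blowup to a discrete set of masses.

\begin{theorem}\label{thm:global}
Let $\Omega\subset\R^4$ be a smooth bounded domain and assume \eqref{data}. If $T=\infty$ and $m\notin32\pi^2\N$, then $u$ is bounded in $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
(i). The main difficulty is the lower bound for the energy. Two very narrow aggregates at a small distance have very negative energy. The memory of the signal slows them down, so they need not dissipate much. One therefore has to limit how narrow an aggregate can be.

(ii). We do this by following the cells that fall into it. Lemma~\ref{le:inflow} shows that they build up a density of order $|x|^{-2}$ around the aggregate, so that every dyadic scale adds a fixed amount to the dissipation. In dimension four the exact exponent matters. A lower bound by $|x|^{-2+\varepsilon}$, or by a constant, would give a convergent sum and no information.

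(iii). Several tools are borrowed. The comparison of initial and stationary energy is that of \cite{HoW,FS2,ML}, and \cite{ML} combines it with a radial Poho\v zaev identity. The symmetrization in Lemma~\ref{le:poho} goes back to \cite{SS}. Lemma~\ref{le:pos} uses Nash's logarithmic estimate \cite{Na}. Inequality \eqref{relent} is the familiar relative entropy form of Girsanov's formula. Section~\ref{sec:quant} follows the scheme of Li and Shafrir \cite{LS}; for exact solutions of fourth-order equations see \cite{DR,Ma}.

(iv). We do not determine the blowup rate, nor which multiplicities larger than one occur.
\end{remark}

In particular, Theorem~\ref{thm:main} is not vacuous in any domain.

\begin{corollary}\label{cor}
Let $\Omega\subset\R^4$ be a smooth bounded domain.
\begin{enumerate}
\item[(i)] If $m\le32\pi^2$, then $T=\infty$. If $m\le64\pi^2$ and $T<\infty$, then $\Sigma$ is a single boundary point, which carries the mass $32\pi^2$.
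\item[(ii)] Let $m\in(32\pi^2,\infty)\setminus32\pi^2\N$. There is $F_m\in\R$ such that $T<\infty$ for all smooth nonnegative data of mass $m$ that satisfy the boundary conditions and $\F(0)<F_m$. Such data exist.
\end{enumerate}
\end{corollary}

Section~\ref{sec:pre} collects linear estimates and a regularity criterion. Section~\ref{sec:static} contains estimates at a fixed time, and Section~\ref{sec:energy} bounds the energy from below. Section~\ref{sec:quant} treats concentrating sequences. The two theorems are proved in Sections~\ref{sec:finite} and~\ref{sec:global}.

\section{Preliminaries. Energy functional and linear estimates}\label{sec:pre}

From now on $n=4$ and $m_*:=64\pi^2$. By \cite[Lemma~2.1]{ML}, problem \eqref{sys} has a unique maximal classical solution, and $u$ is unbounded if $T<\infty$. For $t>0$ the solution is smooth and $u>0$ in $\overline\Omega$. After a shift of time we assume this for $t=0$ as well.

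We remove the boundary by reflection. Glue two copies of $\overline\Omega$ along $\partial\Omega$, with the signed distance as normal coordinate. This gives a smooth closed connected manifold $\Oh$ with a Lipschitz metric $g$, distance $d$ and balls $\B_r(a)$. The even extension of $(u,v,w)$ is $C^2$ in space and solves the same equations on $\Oh$. \emph{We work on $\Oh$ throughout.} This doubles the energy, and the mass becomes $M:=2m$.

Composing a finite atlas with affine maps, we obtain a small $R>0$ and, for every $a\in\Oh$, a \emph{chart at $a$} onto $B_{4R}\subset\R^4$, with $a\mapsto0$ and $g_{ij}(0)=\delta_{ij}$. The $g_{ij}$ are uniformly Lipschitz, and the transition maps are uniformly $C^2$. In a chart, $\partial$ denotes the coordinate gradient, and $E_\rho:=\{\rho<|x|<2\rho\}$. Constants $C,c>0$ may depend on $\Omega$ and on the solution. They do not depend on the time, the base point or the scale, unless we say so.

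Put $A:=1-\Delta$ and $j:=u\nabla v-\nabla u$, so that $u_t=-\dv j$. By \cite{FS1}, see also \cite[Lemma~2.2]{ML},
\begin{equation}\label{energy}
\F'=-\D,\qquad\D:=\int\frac{|j|^2}{u}+2\int|\nabla v_t|^2+2\int v_t^2 .
\end{equation}
Note that $\|j\|_1\le\sqrt{M\D}$. To account for the memory of the signal, we use the maximal function
\[
N(t):=2+\sup_{0<s\le t}\frac1s\int_{t-s}^t\sqrt{\D}.
\]
By continuity and the Hardy--Littlewood inequality,
\begin{equation}\label{max}
\sqrt{\D(t)}\le N(t)-2,\qquad\int_0^t(N-2)^2\le C\int_0^t\D .
\end{equation}

Let $p_s$ be the kernel of $P_s:=e^{-sA}$. The Gaussian bound for uniformly elliptic operators \cite{Ar,SC} and the interior gradient estimate for Lipschitz coefficients \cite{LSU} give
\begin{equation}\label{gauss}
p_s(x,y)+\sqrt s\,|\nabla_xp_s(x,y)|\le Cs^{-2}e^{-s/2}e^{-cd(x,y)^2/s},\quad s>0.
\end{equation}
Hence, using duality and the semigroup property for the second estimate,
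\begin{equation}\label{semi}
\|\nabla P_s\|_{L^q\to L^p}\le Cs^{-\frac12-\frac2q+\frac2p}e^{-s/2},\qquad\|\nabla P_s\dv\|_{L^1\to L^p}\le Cs^{-3+\frac2p},
\end{equation}
uniformly in $1\le q\le p\le\infty$. The Sobolev and H\"older inequalities in Lorentz spaces \cite{ON} give
\begin{equation}\label{lorentz}
\|FY\|_2\le C\|Y\|_{L^{4,\infty}}\|F\|_{H^1}.
\end{equation}
The last factor may be replaced by $\|\nabla F\|_2$ if $F$ has compact support in a chart. On $E_\rho$ it may be replaced by $\|\nabla F\|_2+\|F/|x|\|_2$, uniformly in $\rho$.

\begin{lemma}\label{le:green}
The kernel $G\ge0$ of $A^{-2}$ satisfies $G=\frac1{8\pi^2}\ln\frac1d+O(1)$ and $|\nabla_xG|\le C/d$. In any chart, for $x,y\in B_{2R}$,
\begin{equation}\label{gradG}
\partial_xG(x,y)=-\frac{k_y(x-y)}{8\pi^2}+O\Big(\ln\frac1{|x-y|}\Big),\qquad k_y(z):=\frac{g(y)z}{z\cdot g(y)z}=\frac z{|z|^2}+O\Big(\frac{|y|}{|z|}\Big).
\end{equation}
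\end{lemma}

\begin{proof}
By \eqref{gauss}, the kernel $G_1$ of $A^{-1}$ satisfies $G_1\le Cd^{-2}$ and $|\nabla_xG_1|\le Cd^{-3}$. In the chart at $y$, take a cutoff $\chi$ equal to $1$ near $0$, and put $\Gamma_1=\chi/(4\pi^2|x|^2)$ and $\Gamma_2=-\chi\ln|x|/(8\pi^2)$. There $\Delta$ differs from the Euclidean Laplacian by $O(|x|)\partial^2+O(1)\partial$. Thus
\[
A\Gamma_1=\delta_y+O(d^{-3}),\qquad A\Gamma_2=\Gamma_1+O(d^{-1}).
\]
The first relation gives $G_1(\cdot,y)=\Gamma_1+O(d^{-1})$, so $A(G(\cdot,y)-\Gamma_2)=O(d^{-1})$. Hence $G(\cdot,y)-\Gamma_2$ is bounded and has gradient $O(1+|\ln d|)$. A change of chart gives \eqref{gradG}.
\end{proof}

Next we compare $v$ with the instantaneous signal $A^{-2}u$.

\begin{lemma}\label{le:signal}
For $t\in(0,T)$ we have
\begin{equation}\label{weak4}
\|\nabla v\|_{L^{4,\infty}}\le C,\qquad\text{and hence}\quad\int_{\B_r(a)}|\nabla v|^2\le Cr^2 .
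\end{equation}
Moreover, there is $C_0>0$ such that $h:=v-A^{-2}u$ satisfies, with $N=N(t)$,
\begin{equation}\label{h}
\nabla h=h_1+h_2,\qquad\|h_1\|_\infty\le C_0N,\qquad\|h_2\|_p\le C_0\,pN^{1-4/p}\quad(1\le p<\infty).
\end{equation}
\end{lemma}

\begin{proof}
Put $u(t):=u_0$ for $t<0$ and $\mathcal If:=\int_0^\infty s\nabla P_sf(s)\dd s$. Duhamel's formula, used twice, gives
\begin{equation}\label{duhamel}
\nabla v(t)=\mathcal I[u(t-\cdot)]+O(1)\quad\text{in }L^\infty .
\end{equation}
Let $\sup_s\|f(s)\|_1\le1$. By \eqref{semi}, the part of $\mathcal If$ with $s<\sigma$ is $O(\sigma^{3/2})$ in $L^1$, and the rest is $O(\sigma^{-1/2})$ in $L^\infty$. Chebyshev's inequality gives the following estimate, of the type found in \cite{Ya}:
\begin{equation}\label{I}
\|\mathcal If\|_{L^{4,\infty}}\le C\sup_s\|f(s)\|_1 .
\end{equation}
This proves \eqref{weak4}.

Since $A^{-2}=\int_0^\infty sP_s\dd s$, we have $\nabla h=\mathcal I[u(t-\cdot)-u(t)]+O(1)$. The part with $s>N^{-2}$ is $O(N)$ in $L^\infty$. Let $h_2$ be the part with $s<N^{-2}$. The function $u(t-s)-u(t)$ is the divergence of $\int_{(t-s)_+}^tj$, whose $L^1$ norm is at most $CNs$. By \eqref{semi},
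\[
\|h_2\|_p\le CN\int_0^{N^{-2}}s^{-1+2/p}\dd s\le CpN^{1-4/p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:eps}
There is $\varepsilon_1>0$ with the following property. If $\int_{\B_r(a)}u\le\varepsilon_1$ for all $t\in(t_0,T)$, where $0\le t_0<T\le\infty$, then $u$ is bounded and uniformly H\"older continuous in $\B_{r/8}(a)\times(t_0,T)$.
\end{lemma}

\begin{proof}
In \eqref{duhamel}, split $u$ into its part for times up to $t_0$, its later part outside $\B_r$, and its later part inside $\B_r$. By \eqref{gauss}, the first two contribute a bounded field on $\B_{r/2}$. By \eqref{I}, the third contributes a field of norm at most $C(\Omega)\varepsilon_1$ in $L^{4,\infty}$.

Let $\zeta$ be the cube of a cutoff supported in $\B_{r/2}$ and equal to $1$ on $\B_{r/4}$. Put $F=\zeta u$. If $\varepsilon_1$ is small, then \eqref{lorentz} gives, with $C$ depending on $r$ and $t_0$,
\[
\frac12\frac{\dd}{\dd t}\int F^2+\int|\nabla F|^2=\int u^2|\nabla\zeta|^2+\int F\nabla v\cdot(\nabla F+u\nabla\zeta)\le\frac12\int|\nabla F|^2+C\int u^2\zeta^{4/3}.
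\]
Moreover $\int F^2\le\int u^2\zeta^{4/3}\le M^{2/3}\|F\|_4^{4/3}\le C\|\nabla F\|_2^{4/3}+C$. Hence $\frac{\dd}{\dd t}\int F^2+\int F^2\le C$, and $u$ is bounded in $L^2(\B_{r/4})$. By \eqref{duhamel}, \eqref{gauss} and \eqref{semi} with $q=2$, the field $\nabla v$ is bounded in $\B_{r/6}$. The local estimates for linear equations with bounded drift \cite[Chapter~III]{LSU} complete the proof.
\end{proof}

The last lemma of this section says that diffuse mass cannot disappear quickly. Put
\[
K(t):=1+\int\ln_+\frac1{u(\cdot,t)} .
\]

\begin{lemma}\label{le:pos}
We have $K(t)\le C(1+t)$. Moreover, for every $\gamma\in(0,1)$ there are $\delta,C_\gamma>0$ such that the following holds for $t_0\in[0,T)$, $a\in\Oh$ and $r>0$.
\begin{enumerate}
\item[(i)] If $|\B_r(a)\cap\{r^4u(t_0)\ge\gamma\}|\ge\gamma r^4$, then $|\B_{2r}(a)\cap\{r^4u(t)\ge\delta\}|\ge\delta r^4$ for all $t\in[t_0,t_0+r^2]$ with $t<T$.
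\item[(ii)] If $|\{u(t_0)\ge\gamma\}|\ge\gamma$ and $t_0+1<T$, then $K(t_0+1)\le C_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z(t)$ be the mean value of $-\ln u$, so that $K\le C+|\Oh|z$. By \eqref{weak4},
\begin{equation}\label{z}
|\Oh|z'=-\int|\nabla\ln u|^2+\int\nabla\ln u\cdot\nabla v\le-\frac12\int|\nabla\ln u|^2+C .
\end{equation}
This gives the first claim.

(i) For $\delta<\gamma/2$ let $\Phi(s)=\ln\frac{\gamma+r^4s}{\delta+r^4s}$. Then $\Phi'^2\le\Phi''$ and $s^2\Phi''\le1$. Take a cutoff $\zeta$ between $\B_r$ and $\B_{2r}$ with $|\nabla\zeta|\le C/r$. Young's inequality and \eqref{weak4} give
\[
\frac{\dd}{\dd t}\int\zeta^2\Phi(u)=\int\big(\zeta^2\Phi''\nabla u+2\zeta\Phi'\nabla\zeta\big)\cdot(u\nabla v-\nabla u)\le C\int\big(\zeta^2|\nabla v|^2+|\nabla\zeta|^2\big)\le Cr^2 .
\]
We have $0\le\Phi\le\ln\frac\gamma\delta$. Also $\Phi\le\ln2$ where $r^4u\ge\gamma$, and $\Phi\ge\ln\frac\gamma{2\delta}$ where $r^4u<\delta$. Therefore
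\[
\ln\frac\gamma{2\delta}\int_{\{r^4u(t)<\delta\}}\zeta^2\le\Big(\int\zeta^2-\gamma r^4\Big)\ln\frac\gamma\delta+Cr^4 .
\]
For small $\delta$ this implies $\int_{\{r^4u(t)\ge\delta\}}\zeta^2\ge\gamma r^4/2$.

(ii) Apply (i) with $r=1+\operatorname{diam}\Oh$ and a smaller $\gamma$. This gives $\delta'>0$ with $|\{u\ge\delta'\}|\ge\delta'$ on $[t_0,t_0+1]$. By \eqref{z} and Poincar\'e's inequality, $z'\le C-c\delta'(z+\ln\delta')_+^2$ on this interval. Hence $z(t_0+1)\le C_\gamma$.
\end{proof}

\section{Estimates at a fixed time}\label{sec:static}

Let $N\ge2$. We call a pair $(u,v)\in C^1(\Oh)^2$ \emph{$N$-admissible} if $u>0$, $\int u=M$, $\int|j|^2/u\le N^2$ and \eqref{h} holds. By \eqref{max} and Lemma~\ref{le:signal}, the solution at time $t$ is $N(t)$-admissible. In this section and in Section~\ref{sec:quant}, constants depend only on $\Omega$, $M$ and $C_0$.

Fix an $N$-admissible pair, and put $H:=1+\int u\ln(1+u)$. By \eqref{h} with $p=8$,
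\begin{equation}\label{hloc}
\|\nabla h\|_{L^4(B_{2\rho})}\le C\sqrt{N\rho}\quad\text{if }\rho\le R,\ N\rho\le1 .
\end{equation}
Summing the exponential series, we also get $\int e^{c|\nabla h|/N}\le C$. The inequality $\xi\xi'\le\xi\ln(1+\xi)+e^{\xi'}$ for $\xi,\xi'\ge0$ then yields
\begin{equation}\label{young}
\int u|\nabla h|\le CNH,\qquad\iint|\ln d(x,y)|\,u(x)u(y)\le CH .
\end{equation}

We measure the mass near $a\in\Oh$ by
\[
\phi_\rho:=\frac\rho{\rho+d(\cdot,a)},\qquad\kappa_a(\rho):=\frac1{8\pi^2}\int u\phi_\rho,\qquad\eta_a(\rho):=\rho\kappa_a'(\rho)=\frac1{8\pi^2}\int u\phi_\rho(1-\phi_\rho).
\]
The mass $m_*$ corresponds to $\kappa=8$. We drop the index $a$ when we work in the chart at $a$. Clearly $\eta\le\kappa\le C$, $\int_0^\infty\eta\dd\rho/\rho\le C$ and $\int_{E_\rho}u\le C\eta(\rho)$. Since $|\rho\eta'|\le\eta$, we have
\begin{equation}\label{slow}
\max\big\{\eta(r),\,|\kappa(r)-\kappa(\rho)|\big\}\le\max\{r/\rho,\rho/r\}\,\eta(\rho),\qquad r,\rho>0.
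\end{equation}

\begin{lemma}\label{le:drift}
If $\rho\le R$ and $N\rho\le1$, then
\[
\|\nabla v\|_{L^{4,\infty}(B_\rho)}\le C\kappa(\rho)+C\sqrt{N\rho},\qquad\Big\|\partial v+\kappa(\rho)\frac x{|x|^2}\Big\|_{L^{4,\infty}(E_\rho)}\le C\eta(\rho)+C\sqrt{N\rho}.
\]
\end{lemma}

\begin{proof}
By \eqref{hloc} and Minkowski's inequality, it suffices to estimate the kernel. From $|\nabla_xG|\le C/d$ we get $\|\nabla_xG(\cdot,y)\|_{L^{4,\infty}(B_{2\rho})}\le C\phi_\rho(y)$. This gives the first claim. The second follows from
\[
\Big\|\partial_xG(\cdot,y)+\frac{\phi_\rho(y)}{8\pi^2}\frac x{|x|^2}\Big\|_{L^{4,\infty}(E_\rho)}\le C\phi_\rho(y)(1-\phi_\rho(y))+C\rho\ln\frac1\rho .
\]
For $y\notin B_{\rho/2}$ this holds because $1-\phi_\rho(y)\ge c$. For $y\in B_{\rho/2}$, the function on the left is $O(|y|\rho^{-2}+\ln\frac1\rho)$ by \eqref{gradG}.
\end{proof}

\begin{lemma}\label{le:neck}
There is $\varepsilon\in(0,R)$ such that the following holds in every chart.
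\begin{enumerate}
\item[(i)] If $N\rho\le\varepsilon^2$ and $\kappa(\rho)\le\varepsilon$, then
\[
\int_{B_{\rho/2}}|\nabla\sqrt u|^2\le C\int_{B_\rho}\Big(\frac{|j|^2}u+\frac u{\rho^2}\Big).
\]
\item[(ii)] Suppose that $4\rho_1\le\rho_2\le\varepsilon^2/N$, $\kappa(\rho_1)\ge7$, and $\eta\le\varepsilon$ on $[\rho_1,\rho_2]$. Let $\omega=\omega(|x|)>0$ be locally Lipschitz with $r|\omega'(r)|\le2\omega(r)$. Then
\[
\int_{\rho_1<|x|<\rho_2}\frac{u\omega^2}{|x|^2}\le C\int_{\rho_1<|x|<\rho_2}\omega^2\frac{|j|^2}u+C\int_{E_{\rho_1}\cup E_{\rho_2/2}}\frac{u\omega^2}{|x|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Euclidean norms in the chart, which are equivalent to those of $g$, and regard $j$ as the covector $u\partial v-\partial u$. For $F=\xi\sqrt u$ with $\xi$ Lipschitz,
\begin{equation}\label{Fid}
2\partial F-F\partial v=2\sqrt u\,\partial\xi-\xi j/\sqrt u .
\end{equation}

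(i) Let $\xi$ be a cutoff between $B_{\rho/2}$ and $B_\rho$. By \eqref{lorentz} and Lemma~\ref{le:drift}, $\|F\partial v\|_2\le C\varepsilon\|\partial F\|_2$. This term can be absorbed.

(ii) Let $\xi=\zeta\omega$, where $\zeta$ vanishes outside $\{\rho_1<|x|<\rho_2\}$, equals $1$ for $2\rho_1\le|x|\le\rho_2/2$, and satisfies $|\partial\zeta|\le C/|x|$. Write $\kappa=\kappa(|x|)$ and $\eta=\eta(|x|)$. Since $\dv(\kappa x/|x|^2)=(2\kappa+\eta)/|x|^2$ and $\kappa\ge7$,
\[
\Big\|2\partial F+\frac{\kappa Fx}{|x|^2}\Big\|_2^2=4\|\partial F\|_2^2+\int(\kappa^2-4\kappa-2\eta)\frac{F^2}{|x|^2}\ge4\|\partial F\|_2^2+19\Big\|\frac F{|x|}\Big\|_2^2=:S^2 .
\]
Apply \eqref{lorentz}, \eqref{slow} and Lemma~\ref{le:drift} on each dyadic annulus and sum. This gives $\|F(\partial v+\kappa x/|x|^2)\|_2\le C\varepsilon S$. Also $|2\sqrt u\,\zeta\partial\omega|\le4F/|x|$. Hence \eqref{Fid} implies
\[
S\le\Big(C\varepsilon+\frac4{\sqrt{19}}\Big)S+\|\zeta\omega j/\sqrt u\|_2+2\|\sqrt u\,\omega\partial\zeta\|_2 .
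\]
For small $\varepsilon$ the first term is absorbed.
\end{proof}

The next lemma is a Poho\v zaev identity that needs no symmetry.

\begin{lemma}\label{le:poho}
For $a\in\Oh$ and $0<\rho\le1$,
\[
-C\rho NH\le\kappa(\rho)\big(8-\kappa(\rho)\big)\le C\eta(\rho)+C\rho NH .
\]
\end{lemma}

\begin{proof}
Put $\varphi(x)=\rho/(\rho+|x|)$. Then $\varphi=\phi_\rho+O(\rho)$ in $B_{2R}$, and $\phi_\rho=O(\rho)$ outside $B_R$. Let $X_0=\varphi(x)x$ and $X=\chi X_0$, where $\chi$ is a cutoff between $B_R$ and $B_{3R/2}$. Test $j=u\nabla v-\nabla u$ with $X$. Since $|X|\le C\rho$, \eqref{young} gives
\begin{equation}\label{test}
\int u\dv X+\iint X(x)\cdot\partial_xG(x,y)\,u(x)u(y)=O(\rho NH).
\end{equation}
The Euclidean divergence of $X_0$ is $4\varphi-\varphi(1-\varphi)$. So the first term equals $8\pi^2(4\kappa-\eta)+O(\rho)$.

In the second term, the points $y\notin B_{2R}$ contribute $O(\rho)$. For the others we insert \eqref{gradG}, use \eqref{young}, and symmetrize, noting that $k_x(x-y)-k_y(x-y)=O(1)$. The result is
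\[
-\frac1{16\pi^2}\iint_{B_{2R}\times B_{2R}}(X(x)-X(y))\cdot k_y(x-y)\,u(x)u(y)+O(\rho H).
\]
The field $X-X_0$ has Lipschitz constant $O(\rho)$, and
$|X_0(x)-X_0(y)|\le2\rho|x-y|/\max\{|x|,|y|\}$.
Thus we may replace $X$ by $X_0$ and $k_y(z)$ by $z/|z|^2$ at the cost of $O(\rho)$. A direct computation gives
\[
\frac{(X_0(x)-X_0(y))\cdot(x-y)}{|x-y|^2}=\varphi(x)\varphi(y)\Big(1+\frac{e(x,y)}\rho\Big),\qquad e:=\frac{(|x|+|y|)(|x||y|-x\cdot y)}{|x-y|^2}.
\]
Let $|y|\le|x|$. Then $0\le e\le12|y|$: use $|x-y|^2\ge2(|x||y|-x\cdot y)$ if $|y|\ge|x|/2$, and $|x-y|\ge|x|/2$ otherwise. Hence $\varphi(x)\varphi(y)e/\rho\le12\varphi(y)(1-\varphi(y))$. So the second term of \eqref{test} equals $-4\pi^2\kappa^2-e_0+O(\rho H)$ with $0\le e_0\le C\eta+C\rho$. Altogether,
\[
4\pi^2\kappa(8-\kappa)=8\pi^2\eta+e_0+O(\rho NH).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:hls}
We have $\displaystyle\mathcal E(u):=\int u\ln u-\frac12\int uA^{-2}u\ge-C\ln(NH)$.
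\end{lemma}

\begin{proof}
Let $\rho=c/(NH^2)$ with $c$ small, and put $\varrho=\rho^2$. By the first inequality in Lemma~\ref{le:poho},
\[
\int_{\B_\varrho(a)}u\le8\pi^2(1+\rho)\kappa_a(\rho)\le m_*(1+H^{-1})\quad\text{for all }a\in\Oh .
\]
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL,Be} says that a bounded, compactly supported $f\ge0$ on $\R^4$ of mass $\mu>0$ satisfies
\[
\frac4\mu\iint\ln\frac1{|x-y|}f(x)f(y)\le\int f\ln\frac f\mu+C\mu .
\]
We apply it in the chart at $a$ and multiply by $\mu/m_*\le1+H^{-1}$. This yields
\[
\frac1{16\pi^2}\iint_{\B_\varrho(a)^2}\ln\frac1d\,u(x)u(y)\le(1+H^{-1})\int_{\B_\varrho(a)}u\ln(1+u)+C\int_{\B_\varrho(a)}u .
\]
Integrate in $a$ and divide by the Euclidean volume $|B_\varrho|$. Recall that $|\B_r(a)|=|B_r|(1+O(r))$. On the right, each point receives a weight at most $1+C\varrho$. On the left, a pair with $d<\varrho$ receives a weight at least $(1-C\varrho)(1-d/\varrho)^4\ge1-C\varrho-4d/\varrho$. Using \eqref{young} and $\varrho H\le1$, we obtain
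\[
\frac1{16\pi^2}\iint_{d<\varrho}\ln\frac1d\,u(x)u(y)\le\int u\ln(1+u)+C\ln\frac1\varrho .
\]
The claim follows from Lemma~\ref{le:green} and $u\ln(1+u)\le u\ln u+1$.
\end{proof}

\section{Lower bounds for the energy}\label{sec:energy}

We return to the solution of \eqref{sys} and put $\theta:=\min\{1,T/2\}$. The goal of this section is the following estimate. In view of Lemma~\ref{le:hls}, the task is to bound $H$, which is done in Lemmas~\ref{le:inflow} and~\ref{le:entropy}.

\begin{proposition}\label{prop:energy}
For $t\in[\theta,T)$,
\begin{gather}
-\F(t)\le C\ln N(t)+CK(t-\theta),\label{FN}\\
\int_0^tN^2\le C\Big(1+t+\ln_+\frac1{T-t}\Big).\label{intN}
\end{gather}
\end{proposition}

We first show that an aggregate is surrounded, at distance $\rho_0$, by a mass of order $\rho_0^2$.

\begin{lemma}\label{le:inflow}
Let $t\in[\theta,T)$, $N=N(t)$ and $a\in\Oh$, and let $\kappa,\eta$ be computed from $u(t)$. If $0<\rho_0\le1$ and $\kappa(\rho_0)\ge7$, then
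\[
\int_{B_{2R}}u(t)\min\Big\{\frac{|x|}{\rho_0},\frac{\rho_0}{|x|}\Big\}^{10}\ge\rho_0^2\,N^{-C}e^{-CK(t-\theta)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a contracting family of densities.} For $k\in[7,M/8\pi^2]$, let $\Psi_k(y)=c_k|y|^{k-4}e^{-|y|^2/4}$ be normalized to a probability density on $\R^4$. Then
\begin{equation}\label{mom}
\int|y|^2\Psi_k=2k,\qquad\int|y|^{-2}\Psi_k=\frac1{2k-4}.
\end{equation}
With $\gamma_k=\int\Psi_k\ln|y|$, we have $\partial_k\Psi_k=(\ln|y|-\gamma_k)\Psi_k=-\dv(\Psi_kZ_k)$. Here $Z_k$ is the radial field whose radial component at $|y|=r$ is
\[
-r^{1-k}e^{r^2/4}\int_0^r\tau^{k-1}e^{-\tau^2/4}(\ln\tau-\gamma_k)\dd\tau .
\]
The integral over $(0,\infty)$ vanishes, so $Z_k$ is bounded, uniformly in $k$.

For $s\in[t-\theta,t]$ put $\rho=\sqrt{\rho_0^2+t-s}\in[\rho_0,2]$ and
\[
q(x,s):=\rho^{-4}\Psi_{\kappa(\rho)}\Big(\frac x\rho\Big),\qquad b(x,s):=-\frac x{2\rho^2}-\frac{\eta(\rho)}{2\rho}Z_{\kappa(\rho)}\Big(\frac x\rho\Big).
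\]
Then $q_s+\dv(qb)=0$ in $\R^4$. Fix a diffeomorphism of $\R^4$ onto $B_{2R}$ that is the identity on $B_R$, and whose first two derivatives and inverse Jacobian matrix grow at most polynomially. We use it to push $q\dd x$ and $b$ forward to $\Oh$. This gives a probability density $\psi$ with respect to the volume of $g$, and a field still denoted by $b$, with $\psi_s+\dv(\psi b)=0$. In $B_R$ we have $\psi=q/\sqrt{\det g}$.

\emph{Step 2: relative entropy.} Put $L=\ln(\psi/u)$, so that $j/u=\nabla v-\nabla\ln\psi+\nabla L$. Then
\begin{equation}\label{relent}
\frac{\dd}{\dd s}\int\psi L=\int\psi\Big(b-\frac ju\Big)\cdot\nabla L\le\frac14\int\psi\,|b+\nabla\ln\psi-\nabla v|^2=:\frac{Q(s)}{\rho^2}.
\end{equation}
The integrations by parts are justified by the Gaussian decay of $q$ and by $q=O(|x|^3)$ at the origin. We claim that
\begin{equation}\label{Q}
Q(s)\le1+C\eta(\rho)+C\sigma,\qquad\sigma:=\min\{1,\sqrt{N\rho}\}.
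\end{equation}

Note that $\rho\le2\sigma$. The region outside $B_R$ contributes $O(e^{-c/\rho^2})$ to $Q$, because $\|\nabla v\|_2\le C$. In $B_R$, the covector associated with $b+\nabla\ln\psi-\nabla v(s)$ equals
\[
\Xi-Y+\partial\big(v(t)-v(s)\big)+O\Big(\frac{\eta(\rho)}\rho+1+\frac{|x|^2}{\rho^2}\Big),
\]
where
\[
\Xi:=(2\kappa(\rho)-4)\frac x{|x|^2}-\frac x{\rho^2},\qquad Y:=\partial v(t)+\kappa(\rho)\frac x{|x|^2}.
\]
We estimate these terms in the norm $[f]:=\frac\rho2\big(\int_{B_R}q|f|^2\dd x\big)^{1/2}$. By \eqref{mom}, with $k=\kappa(\rho)$,
\[
[\Xi]^2\le\tfrac14\big((2k-4)-2(2k-4)+2k\big)=1 .
\]
The $O$-term has norm $O(\eta(\rho)+\rho)$. Measuring $\Xi$ with $g$ instead of the Euclidean metric costs $O(\rho)$.

Next let $r=2^i\rho\le R$ with $i\in\mathbb Z$. On $E_r$ we have $q\le C\rho^{-4}2^{3i}e^{-c4^i}$, and $\|f\|_{L^2(E_r)}\le Cr\|f\|_{L^{4,\infty}(E_r)}$. Hence
\begin{equation}\label{dyad}
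[f]^2\le C\sum_i2^{5i}e^{-c4^i}\|f\|_{L^{4,\infty}(E_{2^i\rho})}^2 .
\end{equation}
We have $\|Y\|_{L^{4,\infty}(E_r)}\le C2^{|i|}(\eta(\rho)+\sigma)$. This follows from Lemma~\ref{le:drift} and \eqref{slow} if $Nr\le1$, and from \eqref{weak4} otherwise. Thus $[Y]\le C(\eta(\rho)+\sigma)$. Finally, $[\partial(v(t)-v(s))]$ is at most $C$ by \eqref{dyad} and \eqref{weak4}. It is also at most
\[
\frac C\rho\int_s^t\|\nabla v_t\|_2\le\frac{CN(t-s)}\rho\le CN\rho .
\]
So $\sqrt Q\le1+C\eta(\rho)+C\sigma$, which proves \eqref{Q}.

\emph{Step 3: conclusion.} At $s=t-\theta$ we have $\rho\ge\sqrt\theta$, so $\psi\le C$ and $\int\psi L\le CK(t-\theta)$. We integrate \eqref{relent}, using $|\mathrm ds|/\rho^2=2\dd\rho/\rho$, $\int\eta\dd\rho/\rho\le C$ and $\int_0^2\sigma\dd\rho/\rho\le C\ln N$. At $s=t$ this gives
\[
\int\psi L\le2\ln\frac1{\rho_0}+C\ln N+CK(t-\theta).
\]
Let $\varpi$ be the weight in the statement. At $s=t$ we have $\int\psi\ln\varpi\ge-C$. Jensen's inequality gives $\ln\int_{B_{2R}}u\varpi\ge\int\psi\ln\varpi-\int\psi L$, and the lemma follows.
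\end{proof}

\begin{lemma}\label{le:entropy}
For $t\in[\theta,T)$ we have $H(t)\le N(t)^Ce^{CK(t-\theta)}$.
\end{lemma}

\begin{proof}
Write $N=N(t)$. Let $\lambda$ be the largest number in $(0,\varepsilon^2/N]$ such that $\kappa_a(\lambda)\le\varepsilon$ for all $a$. Lemma~\ref{le:neck}(i) and a covering argument give $\|\sqrt u\|_{H^1}\le C/\lambda$. Hence $\int u^2\le C\lambda^{-4}$, and by Jensen's inequality
\begin{equation}\label{Hlam}
H\le C\ln(1/\lambda).
\end{equation}
We may therefore assume that $\lambda\le N^{-p}$, where $p$ is a large constant. In particular $\lambda\le2^{-p}$ is small, and $\kappa_a(\lambda)=\varepsilon$ for some $a$. We work in the chart at this point.

First, $\kappa(\sqrt\lambda)\ge7$. Otherwise $\kappa(8-\kappa)\ge\varepsilon$ on $[\lambda,\sqrt\lambda]$, while $\rho NH\le C\lambda^{1/4}\ln(1/\lambda)$ there. Lemma~\ref{le:poho} would then give $\eta\ge c$ on this interval. For large $p$ this contradicts $\int\eta\dd\rho/\rho\le C$.

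Next put $l_i=\lambda^{8^{-i}/2}$ for $0\le i\le I$, where $I$ is a fixed integer larger than $M/\varepsilon$. For large $p$ we have $4l_{i-1}\le l_i\le\varepsilon^2/N$. On one of the intervals $[l_{i-1},l_i]$, which we write as $[l^8,l]$, the function $\kappa$ increases by at most $\varepsilon/2$. By \eqref{slow}, $\eta\le\varepsilon$ on it. We apply Lemma~\ref{le:neck}(ii) on this interval, with
\[
\omega(r):=\min\{1,\ (r/l^4)^2,\ (l^2/r)^2\}.
\]
Since $\omega^2/r^2\le C$ for $r\le2l^8$ and for $r\ge l/2$, we obtain
\[
\int_{B_{2R}}\frac{u\omega^2}{|x|^2}\le CN^2 .
\]
On the other hand,
\[
\int_{l^4}^{l^2}\min\Big\{\frac r{\rho_0},\frac{\rho_0}r\Big\}^{10}\frac{\dd\rho_0}{\rho_0^3}\le C\frac{\omega(r)^2}{r^2}\quad\text{for all }r>0 .
\]
Lemma~\ref{le:inflow} applies for every $\rho_0\in[l^4,l^2]$. Integrating it against $\mathrm d\rho_0/\rho_0^3$ gives
\[
N^{-C}e^{-CK(t-\theta)}\ln(1/l)\le CN^2 .
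\]
As $\ln(1/\lambda)\le2\cdot8^I\ln(1/l)$, the claim follows from \eqref{Hlam}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Since $\frac12\|Av\|_2^2-\int uv\ge-\frac12\|A^{-1}u\|_2^2$, we have $\F\ge\mathcal E(u)$. So \eqref{FN} follows from Lemmas~\ref{le:hls} and~\ref{le:entropy}.

Let $y(t)=\int_0^tN^2$. By \eqref{energy}, \eqref{max}, \eqref{FN} and Lemma~\ref{le:pos}, we have $y\le C_1(1+t+\ln y')$ almost everywhere in $(\theta,T)$. Fix $t_0\in[\theta,T)$ and put $t_1=\min\{T,t_0+1\}$. Then $y'e^{-y/C_1}\ge e^{-2-t_0}$ on $(t_0,t_1)$. Integration gives $C_1e^{-y(t_0)/C_1}\ge(t_1-t_0)e^{-2-t_0}$, which is \eqref{intN}.
\end{proof}

\section{Quantization for concentrating sequences}\label{sec:quant}

Let $(u_k,v_k)$ be $N_k$-admissible pairs. We pass to subsequences without comment. A \emph{scale} is a sequence $(a_k,\rho_k)$ with $a_k\in\Oh$, $\rho_k\to0$ and $N_k\rho_k$ bounded. Its \emph{limit} is the vague limit on $\R^4$ of the densities $\tilde u_k(x)=\rho_k^4u_k(\rho_kx)$, taken in the charts at $a_k$. A scale is \emph{microscopic} if $N_k\rho_k\to0$. A \emph{bubble} is a microscopic scale whose limit is nonzero and has no atoms. Two bubbles $(b_k,\lambda_k)$ and $(b_k',\lambda_k')$ are \emph{separated} if $\lambda_k+\lambda_k'=o(d(b_k,b_k'))$.

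\begin{proposition}\label{prop:quant}
Let $\mu$ be the limit at a scale. Alternatively, let $N_k$ be bounded and let $\mu$ be the weak limit of $\tilde u_k:=u_k$ on $\Oh$.
\begin{enumerate}
\item[(i)] $\mu$ is the sum of an integrable function $f$ and finitely many atoms. Away from the atoms, $\sqrt{\tilde u_k}$ is bounded in $H^1_{\rm loc}$ and $\tilde u_k\to f$ in $L^1_{\rm loc}$.
\item[(ii)] Each atom has mass $\ell m_*$ for some $\ell\in\N$, and there are $\ell$ pairwise separated bubbles that shrink to this atom in the variables of $\tilde u_k$.
\item[(iii)] The limit at any bubble is one of the functions $U_{\lambda,b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We treat a scale; the other case is the same. At the point $\rho_kx_0$ and the radius $\delta\rho_k$, the function $\kappa$ converges to
\[
\frac1{8\pi^2}\int\frac\delta{\delta+|y-x_0|}\dd\mu(y).
\]
If $\mu(\{x_0\})<8\pi^2\varepsilon$, this is less than $\varepsilon$ for small $\delta$. Lemma~\ref{le:neck}(i) then bounds $\sqrt{\tilde u_k}$ in $H^1$ near $x_0$. This proves (i), and shows that every atom has mass at least $8\pi^2\varepsilon$.

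We prove (ii) and (iii) in three steps.

\emph{Step 1: limits at microscopic scales.} Put
\[
V(x):=\frac1{8\pi^2}\int\ln\frac{1+|y|}{|x-y|}\dd\mu(y).
\]
By Lemma~\ref{le:green} and \eqref{hloc}, $\rho_k(\partial v_k)(\rho_k\cdot)\rightharpoonup\nabla V$ in $L^2_{\rm loc}$. The rescaled fields $j_k/\sqrt{u_k}$ have $L^2$ norm $O(N_k\rho_k)\to0$. Hence $2\nabla\sqrt f=\sqrt f\,\nabla V$ away from the atoms. There $f\in L^2_{\rm loc}$, so $V$ is $C^1$. The complement of a finite set is connected, and thus
\begin{equation}\label{gibbs}
f=c_0e^V\quad\text{for some }c_0\ge0 .
\end{equation}
At a bubble, test $\nabla f=f\nabla V$ with $x\chi(x/L)$, where $\chi$ is a cutoff. Symmetrizing and letting $L\to\infty$, we get $4\int f=\frac1{16\pi^2}(\int f)^2$, that is, $\int f=m_*$. Also $\Delta^2\ln f=f$, and $f$ is smooth. By Lin's theorem \cite{Lin}, the smooth positive solutions of this equation in $\R^4$ with mass $64\pi^2$ are the $U_{\lambda,b}$. This proves (iii).

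\emph{Step 2: a first bubble.} Consider an atom of mass $\alpha$. Centering at the atom and shrinking the scale sufficiently slowly, we find a microscopic scale $(a_k,\rho_k)$ with limit $\alpha\delta_0$. Let $\lambda_k$ be the smallest radius such that $\kappa_{b_k}(\lambda_k)=\varepsilon/2$ for some $b_k$ with $d(b_k,a_k)\le\rho_k$. Since $\alpha\ge8\pi^2\varepsilon$, we have $\lambda_k=o(\rho_k)$. Since $\alpha\delta_0$ has no other atom, $d(b_k,a_k)=o(\rho_k)$. The limit $\mu_0$ at $(b_k,\lambda_k)$ therefore satisfies
\[
\frac1{8\pi^2}\int\frac{\mathrm d\mu_0(y)}{1+|y-x|}\le\frac\varepsilon2\quad\text{for all }x\in\R^4,
\]
with equality at $x=0$. So $(b_k,\lambda_k)$ is a bubble, and $\alpha\ge m_*$.

Consequently, near an atom $x_0$ of any microscopic limit we have $e^V\ge c|x-x_0|^{-8}$, which is not integrable. By \eqref{gibbs}, \emph{a microscopic limit that has an atom is purely atomic.}

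\emph{Step 3: induction.} We argue by induction on the integer part of $\alpha/m_*$. Thus we assume (ii) for all atoms of mass at most $\alpha-m_*$, which is vacuous if $\alpha<2m_*$. We work in the charts at $b_k$. Choose $L$ with $\lim\kappa(L\lambda_k)>7$, and let $\delta>0$ be smaller than both $\varepsilon$ and $\lim\eta(L\lambda_k)>0$. The limit at $(b_k,\rho_k)$ is $\alpha\delta_0$, so $\eta\to0$ uniformly on $[c\rho_k,\rho_k]$ for each $c>0$. Hence there is a largest $r_k\in[L\lambda_k,\rho_k]$ with $\eta(r_k)=\delta$, and $r_k=o(\rho_k)$. Lemma~\ref{le:neck}(ii) with $\omega=|x|$ gives
\[
\int_{r_k<|x|<\rho_k}u_k\le C(N_k\rho_k)^2+C\delta .
\]
Therefore the limit $\mu'$ at $(b_k,r_k)$ satisfies
\begin{equation}\label{loss}
\alpha-C\delta\le\mu'(\R^4)\le\alpha .
\end{equation}

If $r_k/\lambda_k$ is bounded, then $\mu'$ is a dilate of $\mu_0$ and has mass $m_*$. Otherwise $\mu'$ has an atom at $0$, and so it is purely atomic. Because $\eta(r_k)=\delta$, it has a second atom. Each of its atoms then has mass at most $\alpha-m_*$, and the induction hypothesis applies to it.

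In both cases $\mu'(\R^4)\in m_*\N$. As $\delta$ is arbitrarily small, \eqref{loss} gives $\alpha\in m_*\N$. Now fix $\delta$ with $C\delta<m_*$. Then $\mu'(\R^4)=\alpha$. The required bubbles are $(b_k,\lambda_k)$ in the first case, and those of the atoms of $\mu'$ in the second.
\end{proof}

\begin{lemma}\label{le:compact}
Suppose that $M\notin m_*\N$, that $N_k$ is bounded, and that $\int|j_k|^2/u_k\to0$. Then a subsequence of $\sqrt{u_k}$ is bounded in $H^1(\Oh)$.
\end{lemma}

\begin{proof}
Let $\mu$ and $f$ be as in Proposition~\ref{prop:quant}. By \eqref{h}, the functions $v_k-A^{-2}u_k$ converge, up to additive constants, weakly in $W^{1,8}$ to a bounded function $h_\infty$. As for \eqref{gibbs}, we find $f=c_0\exp(A^{-2}\mu+h_\infty)$. If $\mu$ had an atom, Lemma~\ref{le:green} and the integrability of $f$ would force $c_0=0$. Then $M\in m_*\N$, which is excluded. So there are no atoms, and Proposition~\ref{prop:quant}(i) applies on all of $\Oh$.
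\end{proof}

\section{Finite-time blowup. Proof of Theorem \ref{thm:main}}\label{sec:finite}

Let $T<\infty$. We first select times at which the motion of mass respects the parabolic scaling.

\begin{lemma}\label{le:times}
There are $t_k\nearrow T$ such that, with $r_k=\sqrt{T-t_k}$,
\[
N(t_k)\le\frac C{r_k},\qquad\int_{t_k}^T\|j\|_1\le Cr_k .
\]
\end{lemma}

\begin{proof}
For $i\ge i_0$, with $i_0$ large, put $J_i=(T-4^{-i},T-4^{-i-1})$ and $e_i=1+\int_{J_i}N^2$. By \eqref{intN}, $\sum_{i_0\le i\le I}e_i\le CI$. Hence the numbers $\bar e_i=\sum_{l\ge0}2^{-l}e_{i+l}$ satisfy
\[
\sum_{i_0\le i\le I}\bar e_i\le C\sum_{l\ge0}2^{-l}(I+l)\le CI .
\]
So $\bar e_i\le C$ for infinitely many $i$. For such $i$, choose a time in $J_i$ at which $N^2\le e_i/|J_i|\le C4^i$. By the Cauchy--Schwarz inequality,
\[
\int_{T-4^{-i}}^T\|j\|_1\le C\sum_{l\ge0}2^{-i-l}\sqrt{e_{i+l}}\le C2^{-i}\bar e_i .\qedhere
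\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iv) follows from \eqref{energy}, \eqref{max} and \eqref{intN}.

(i) By Lemma~\ref{le:times}, $\int_0^T\|j\|_1<\infty$. So $u(t)$ converges weakly to a measure $\mu_T$ of mass $M$ as $t\nearrow T$. If $\mu_T(\{a\})<\varepsilon_1$, then Lemma~\ref{le:eps} applies near $a$, and $u$ stays bounded and converges uniformly there. Hence the blowup set in $\Oh$ is the set of atoms of $\mu_T$, and it has at most $M/\varepsilon_1$ points. It is nonempty because $u$ is unbounded. Away from it, $\mu_T$ has a continuous density $u_T\in L^1$. Since $K$ is bounded, Fatou's lemma gives $u_T>0$ almost everywhere.

(ii) Fix an atom $a$ of $\mu_T$. By Lemma~\ref{le:times}, $(a,r_k)$ is a scale for the pairs $(u(t_k),v(t_k))$. Let $\mu$ be its limit and $f$ the regular part of $\mu$. Test $u_t=-\dv j$ on $(t_k,T)$ with $\chi(d(\cdot,a)/(Lr_k))$, where $\chi$ is a fixed cutoff. Letting $k\to\infty$, we get
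\[
\Big|\int\chi(|x|/L)\dd\mu-\mu_T(\{a\})\Big|\le\frac CL .
\]
Thus $\mu(\R^4)=\mu_T(\{a\})$.

Suppose that $f\ne0$. By the strong convergence in Proposition~\ref{prop:quant}(i), there are $L\ge1$ and $\gamma>0$ such that Lemma~\ref{le:pos}(i) applies with $t_0=t_k$ and $r=Lr_k$ for all large $k$. Hence
\[
\int_{\B_{2r}(a)}\min\{u(t),r^{-4}\}\ge\delta^2\quad\text{for }t_k\le t<T,
\]
with $\delta$ independent of $k$. Letting $t\nearrow T$ gives $\int_{\B_{2Lr_k}(a)}u_T\ge\delta^2$. This contradicts $u_T\in L^1$.

So $f=0$, and Proposition~\ref{prop:quant}(ii) gives $\mu_T(\{a\})\in m_*\N$. We have $\mu_T(\{a\})=m(a)$ if $a\in\Omega$, and $\mu_T(\{a\})=2m(a)$ if $a\in\partial\Omega$. This proves (ii).

(iii) Collect the bubbles $(b_k^i,\lambda_k^i)$ given by Proposition~\ref{prop:quant}(ii) for all blowup points. They are pairwise separated, and $\lambda_k^i=o(r_k)$. After translating and dilating, each has the limit $U_{1,0}$. Their masses and $\int u_T$ add up to $M$.

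For fixed $L$, the balls of radius $L\lambda_k^i$ about $b_k^i$ are eventually disjoint, and on each of them the rescaled density converges in $L^1$. At distance more than $1/L$ from the blowup points, $u(t_k)\to u_T$ uniformly. By conservation of mass, the mass of $u(t_k)$ on the remaining set tends to $0$ as first $k\to\infty$ and then $L\to\infty$. This is the decomposition on $\Oh$.

It remains to restrict it to $\Omega$. If $d(b_k^i,\partial\Omega)/\lambda_k^i\to\infty$, the bubble lies asymptotically in one copy of $\Omega$, and we discard it if this is the reflected copy. If the ratio is bounded, the evenness of $u$ forces it to tend to $0$, and we may take $b_k^i\in\partial\Omega$. The charts are isometric up to errors that vanish at small scales, so (iii) follows.
\end{proof}

\section{Global solutions. Proof of Theorem \ref{thm:global}}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
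Here $\theta=1$ and $M\notin m_*\N$. By \eqref{intN}, there are $t_k\to\infty$ with $N(t_k)+N(t_k+2)\le C$. We apply Proposition~\ref{prop:quant} to $u(t_k)$ on $\Oh$. The atoms cannot carry all the mass, so $f\ne0$. Hence $|\{u(t_k)\ge\gamma\}|\ge\gamma$ for some $\gamma>0$ and all large $k$. Lemma~\ref{le:pos}(ii) gives $K(t_k+1)\le C$, and then \eqref{FN} gives $\F(t_k+2)\ge-C$. Thus $\int_0^\infty\D<\infty$, and $N-2\in L^2(0,\infty)$ by \eqref{max}.

Let $s_k\to\infty$ be arbitrary. Choose $s_k'\in[s_k,s_k+1]$ with $N(s_k')\to2$, so that $\D(s_k')\to0$. By Lemma~\ref{le:compact}, a subsequence of $u(s_k')$ has a weak limit without atoms. Since $\int_{s_k}^{s_k'}\|j\|_1\to0$, the sequence $u(s_k)$ has the same limit. It follows that there is $r>0$ with $\int_{\B_r(a)}u(t)\le\varepsilon_1$ for all $a\in\Oh$ and $t\ge0$. By Lemma~\ref{le:eps}, $u$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
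(i) If $T<\infty$, then $\sum_{a\in\Sigma}m(a)<m$ because $u_T>0$ almost everywhere. Both claims now follow from Theorem~\ref{thm:main}(ii).

(ii) A steady state has $j=0$ and $v=A^{-2}u$, so it is $2$-admissible. By Lemma~\ref{le:compact}, the steady densities of mass $m$ are bounded in $L^2$. Their energies therefore have a lower bound $F_m$. According to \cite[Lemma~2.3]{ML}, a globally bounded solution with smooth compatible data converges along a sequence to a steady state with the same mass and with energy at most $\F(0)$. So the solution is unbounded if $\F(0)<F_m$, and Theorem~\ref{thm:global} gives $T<\infty$.

To find such data, fix $a\in\partial\Omega$. Take a smooth even $u_0\ge0$ on $\Oh$ of mass $M$, supported in $\B_\lambda(a)$, with $u_0\le C\lambda^{-4}$. Put $w_0=A^{-1}u_0$ and $v_0=A^{-1}w_0$. Then $v_t(0)=0$, and by Lemma~\ref{le:green} the energy on $\Oh$ is
\[
\mathcal E(u_0)\le\Big(4M-\frac{M^2}{16\pi^2}\Big)\ln\frac1\lambda+C .
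\]
Since $M>64\pi^2$, this tends to $-\infty$ as $\lambda\searrow0$.
\end{proof}

\end{document}
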